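# Five Towers of Mass Logarithms in Light Quark Mediated Higgs Boson Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** The light quark loop contribution to the $gg\to H$ amplitude contains corrections $\alpha_s^n\ln^{2n+2-k}(m_H^2/m_q^2)$. The towers $k=0,1,2$ are known to all orders in the strong coupling constant. We sum the next two, $k=3$ and $k=4$, in terms of hypergeometric functions. The result is analytic apart from one constant, which is fixed for $N_c=3$ by the known three-loop amplitude. It gives the five leading logarithms of the four-loop bottom quark contribution to Higgs boson threshold production.

## 1 Introduction

The bottom quark loop lowers the gluon fusion cross section of the Higgs boson by several percent. The amplitude is known through three loops [1, 2], and the top-bottom interference through next-to-next-to-leading order [3]. Information on higher orders comes from the terms $\alpha_s^nL^{2n+2-k}$, where $L$ is the logarithm of $m_H^2/m_q^2$ and $n=0$ is the one-loop amplitude. We call the terms with given $k$ a tower.

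The leading tower was summed by Liu and Penin [4]. Anastasiou and Penin [5] obtained the next-to-leading logarithms, $k=1$, and applied them to threshold production. Building on the effective theory of $H\to\gamma\gamma$ [6], Liu, Neubert, Schnubel and Wang derived a factorization theorem for $gg\to H$ and summed the towers $k\le2$ [7]. They also predicted the $k=3$ term at three loops. To our knowledge theirs is the most accurate all-order result available.

Here we start from the same theorem and sum the towers $k=3$ and $k=4$. The first follows from published ingredients once the evolution equations are solved more accurately. The second involves a two-loop nonlocal evolution kernel and the two-loop soft function, which were not computed in Refs. [7, 8]. We show that only three numbers are needed from them. Two are determined by the abelian, planar and adjoint limits of the theory. The third is then extracted from the three-loop amplitude.

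Sect. 2 solves the evolution equations. Sect. 3 determines the three numbers, tests the solution at three loops and states the all-order result. Sect. 4 applies it to threshold production, and Sect. 5 concludes.

## 2 General structure of the logarithmic expansion

### 2.1 Factorization

Let $Q^2=-m_H^2-i0$ and $L=\ln(Q^2/m^2)$, where $m$ is the quark pole mass. The coupling $a=\alpha_s/4\pi$ runs with $n_f$ flavors, including the massive one:
$$\frac{da}{d\ln\mu^2}=-\beta(a)=-\beta_0a^2-\beta_1a^3-\dots$$
The cusp anomalous dimension is $4C_R(a+K_1a^2+K_2a^3+\dots)$, with $K_1=(\frac{67}9-2\zeta_2)C_A-\frac{20}9T_Fn_f$ and $K_2$ given in [9]. We write $\bar z=1-z$ and
$$D=C_A-C_F,\qquad t=C_F-\tfrac12C_A,\qquad \gamma=6C_F,\qquad \kappa=4\zeta_3t .$$

At leading power in $m$ the amplitude is
$$\mathcal M^q=-3\,\frac{\overline m^2(Q)}{m_H^2}\,f\,Z_g^2\,\mathcal M^{t(0)},\qquad f=\frac{L^2}2-2+\mathcal O(a).\tag{1}$$
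Here $\overline m$ is the $\overline{\rm MS}$ mass and $\mathcal M^{t(0)}$ is the leading heavy top amplitude. The factor $Z_g^2$ is the on-shell matrix element of the $\overline{\rm MS}$-renormalized two-gluon operator, normalized to one at tree level. Unless stated otherwise, $\mu=Q$.

In this normalization the renormalized factorization theorem of Ref. [7] reads $f=T_1+T_2+T_3$. The hard term $T_1=-2+\mathcal O(a)$ contains no $L$, and
$$T_2=I[h_2\,r],\qquad I[\phi]\equiv2\int_0^1\frac{dz}z\big(\phi(z)-[\![\phi(z)]\!]\big),\tag{2}$$
$$T_3=h\int_0^\infty\! dl_1\int_0^\infty\! dl_2\;J(l_1)J(l_2)S(l_1+l_2).\tag{3}$$
The symbol $[\![\phi]\!]$ denotes the polynomial in $\ln z$ which $\phi$ approaches as $z\to0$. The functions $h$ and $h_2$ are hard coefficients. The function $r$ is the matrix element of a collinear, chiral-odd, color octet quark pair with momentum fractions $z$ and $\bar z$. The arguments of the jet and soft functions are $l_i=\ln(-\mu^2/p_i^2)$ and $l=\ln(\mu^2/w)$, where $w$ is the product of the light-cone momenta of the soft quark.

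For $w\gg m^2$, $S$ tends to a mass-independent function $S_\infty$. Closed massive loops below the scales $p_i^2$ and $w$ see only the two external gluons, so they belong to $Z_g^2$. The same holds for the rapidity logarithm of such loops in $T_2$, which depends only on the total color of the pair.

The one-loop functions are [7]
$$h=1+ac_h,\qquad J=1+a(c_J-Dl^2),\qquad S_\infty=1+a(c_S+\gamma l+Dl^2),$$
$$c_h=C_F(\zeta_2-2),\qquad c_J=D(1+\zeta_2),\qquad c_S=C_F(12-3\zeta_2)-\zeta_2C_A .\tag{4}$$
We set $c=c_h+2c_J+c_S$ and define the two-loop constant $N$ by
$$h\,J(0)^2S_\infty(0)=1+ac+a^2N+\dots\tag{5}$$

We say that $a^n$ times $j$ large logarithms has *depth* $2n-j$. Tower $k$ of $f$ has depth $k-2$, so the integrand of Eq. (3) is needed through depth four.

### 2.2 Jet and soft functions

The evolution equations [6–8, 10] consist of a local cusp term and a convolution in $l$. With $d/d\ln\mu^2=\partial_l-\beta\partial_a$ at large $w$, they are
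$$\frac{dJ}{d\ln\mu^2}=\big[-2D(a+K_1a^2+K_2a^3)\,l+\chi(-\partial_l)\big]J,$$
$$\frac{dS}{d\ln\mu^2}=\big[2D(a+K_1a^2+K_2a^3)\,l+\gamma a+\gamma_2a^2-2\chi(\partial_l)\big]S.\tag{6}$$
The one-loop part of $\chi(\eta)$ is the even function $2ta(H_\eta+H_{-\eta})$, where $H_\eta$ is the harmonic number. Hence
$$\chi(\eta)=-\kappa a\eta^2+a^2(j_0+j_1\eta)+\mathcal O(a\eta^4,a^2\eta^2,a^3).\tag{7}$$
Each derivative raises the depth by one, so the terms omitted in Eqs. (6, 7) first affect the solutions at depth five.

Renormalization group invariance gives $\gamma_2=\gamma_1^g+\beta_1-\gamma_1^q-\gamma_1^m/2$. Here $\gamma_1^{g,q}$ are the two-loop gluon and quark anomalous dimensions [9], and $\gamma_1^m$ is the two-loop term of $d\ln\overline m/d\ln\mu$.

We write Eq. (6) for $\ln J$ and $\ln S_\infty$ and integrate in $l$ depth by depth. The cusp terms produce
$$U=D\Big[al^2+a^2\Big(\frac{\beta_0l^3}3+K_1l^2\Big)+a^3\Big(\frac{\beta_0^2l^4}6+\frac{2\beta_0K_1+\beta_1}3l^3+K_2l^2\Big)$$
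$$+\,a^4\Big(\frac{\beta_0^3l^5}{10}+\frac{6\beta_0^2K_1+5\beta_0\beta_1}{12}l^4\Big)+\frac{\beta_0^4a^5l^6}{15}\Big].$$
Through depth four the solutions are
$$\ln\frac{J(l)}{J(0)}=-U+k_Ja^2l+a^3\Big[(\beta_0k_J+Dj_1+\kappa\beta_0D)l^2-\tfrac43\kappa D^2l^3\Big]-2\kappa\beta_0D^2a^4l^4,\tag{8}$$
$$\ln\frac{S_\infty(l)}{S_\infty(0)}=U+\gamma\sum_{n=1}^4\frac{\beta_0^{n-1}(al)^n}n+k_Sa^2l+4\kappa\beta_0D^2a^4l^4$$
$$+\,a^3\Big[\Big(\beta_0k_S+\tfrac12\beta_1\gamma-2Dj_1+2\kappa D(\beta_0+2\gamma)\Big)l^2+\tfrac83\kappa D^2l^3\Big],\tag{9}$$
where $k_J=\beta_0c_J+j_0+2\kappa D$ and $k_S=\beta_0c_S+\gamma_2-2j_0+4\kappa D$.

The two-loop jet function [8] supplies
$$k_J=-C_F^2(6\zeta_2+4\zeta_3)+C_FC_A\big(\tfrac{305}{27}+3\zeta_2+4\zeta_3\big)-C_A^2\big(\tfrac{296}{27}-\tfrac{11}3\zeta_2\big)$$
$$+\,T_Fn_f\big[C_A\big(\tfrac{58}{27}-\tfrac43\zeta_2\big)-\tfrac{76}{27}C_F\big].\tag{10}$$
This eliminates $j_0$. The sum $\hat k=k_J+k_S$ becomes
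$$\hat k=C_F^2(3-6\zeta_2-4\zeta_3)+C_FC_A\big(\tfrac{178}3-\tfrac{31}3\zeta_2+18\zeta_3\big)+C_A^2\big(4+\tfrac{11}3\zeta_2-14\zeta_3\big)$$
$$+\,T_Fn_f\big[C_F\big(\tfrac83\zeta_2-\tfrac{56}3\big)-C_A\big(2+\tfrac43\zeta_2\big)\big].\tag{11}$$

### 2.3 The soft quark near its mass shell

Let $\lambda=\ln(\mu^2/m^2)$ and $S=\theta(\lambda-l)S_\infty+\delta S$. The remainder $\delta S$ falls off as a power of $w$ on both sides of $w=m^2$. At one loop and $\mu=m$ it is [7]
$$\frac{\delta S}a=\begin{cases}2(C_F+C_A){\rm Li}_2(v)+\big[(6C_F-2C_A)\ln v-4t\ln\bar v-4C_F\big]\ln\bar v,&v=m^2/w<1,\\[2pt]4t\ln^2\bar v,&v=w/m^2<1.\end{cases}$$
Define its moments by $M_j=\int dl\,(l-\lambda)^j\,\delta S/S_\infty(\lambda)$. At $\mu=m$ integration gives $M_j=ae_j$, with
$$e_0=C_F(4\zeta_2+8\zeta_3),\qquad e_1=-C_F(4\zeta_3+10\zeta_4).\tag{12}$$

Put $\Phi(l)=\int_0^l dl_1\,J(l_1)J(l-l_1)$. Expanding $\Phi$ about $l=L$ turns Eq. (3) into
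$$T_3=B+hS_\infty(L)\sum_j\frac{M_j}{j!}\Phi^{(j)}(L),\qquad B=h\int_0^Ldl\,S_\infty(l)\Phi(l).\tag{13}$$
A term of depth $d$ in $M_j$ first enters tower $1+j+d$.

The function $\delta S$ obeys Eq. (6) with the source
$$-2[\chi(\partial_l),\theta(\lambda-l)]S_\infty=2j_1a^2\delta(l-\lambda)S_\infty-2\kappa a\big[\delta'(l-\lambda)S_\infty+2\delta(l-\lambda)S_\infty'\big]+\dots$$
Every $M_j$ has depth at least one. Because the one-loop kernel is even, $M_2$ has depth at least two. Thus only $M_0$ and $M_1$ contribute for $k\le4$. To the required depth they satisfy
$$\frac{dM_1}{d\lambda}=2\kappa a,\qquad \frac{dM_0}{d\lambda}=2DaM_1+2j_1a^2-2\kappa a\big(2Da\lambda+\gamma a+\beta_0Da^2\lambda^2\big).$$
The last bracket is $S_\infty'/S_\infty$, and $2DaM_1$ comes from the cusp term. The explicit powers of $\lambda$ cancel in the second equation. At $\mu=Q$,
$$M_1=2\kappa aL+e_1a+\kappa\beta_0a^2L^2,\qquad M_0=e_0a+\hat e\,a^2L,$$
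$$\hat e=\beta_0e_0+2De_1+2j_1-2\kappa\gamma.\tag{14}$$

### 2.4 The collinear quark pair

Write $\ell=\ln(z\bar z)$ and $\ell_2=\ln^2z+\ln^2\bar z$. The ingredients of $T_2$ are [7]
$$h_2=1+a(c_h+c_J-D\ell_2),\qquad \frac{dr}{d\lambda}=1+a\rho+\dots+(a\mathcal K_1+a^2\mathcal K_2+\dots)\,r,$$
$$\rho=c_J+c_S-D\ell_2-4C_F\ln z\ln\bar z,\qquad \mathcal K_1=2tV-2D\ell+\gamma,\tag{15}$$
$$V\phi=\int_0^1dy\Big[\frac{z\,\theta(y-z)}{y(y-z)}+\frac{\bar z\,\theta(z-y)}{\bar y(z-y)}\Big]\big(\phi(y)-\phi(z)\big),$$
with $r=\mathcal O(a)$ at $\lambda=0$.

The kernel $\mathcal K$ contains no $L$, so $T_2$ has at most $n+1$ logarithms at order $a^n$. It contributes to the first five towers only through order $a^3$:
$$T_2=a\big(2\zeta_2DL^2-8\zeta_3C_AL+{\rm const}\big)+a^2\big(t_{23}L^3+t_{22}L^2\big)+a^3t_{34}L^4.\tag{16}$$
With $h_2^{(1)}$ the one-loop coefficient of $h_2$, iteration of Eq. (15) gives
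$$t_{23}=\tfrac16I[(\mathcal K_1+\beta_0)\mathcal K_11],\qquad t_{34}=\tfrac1{24}I[(\mathcal K_1+2\beta_0)(\mathcal K_1+\beta_0)\mathcal K_11],$$
$$t_{22}=\tfrac12I\big[(\mathcal K_1+\beta_0)\rho+h_2^{(1)}\mathcal K_11+\mathcal K_21\big].$$

Let $\mathcal K^\dagger$ be the adjoint of $\mathcal K$ for the measure $dz/z\bar z$. For a function $\phi$ symmetric under $z\leftrightarrow\bar z$, with $[\![\phi]\!]=p(\ln z)$,
$$I[\mathcal K\phi]=I[\phi\,\mathcal K^\dagger1]+2\,\frac{\chi(-\partial_y)-\chi(0)}{\partial_y}\,p(y)\Big|_{y=0}.\tag{17}$$

To derive this, note that $I$ is the $\ln\delta$-independent term of $\int_\delta^{1-\delta}dz/z\bar z$ as $\delta\to0$. The two $I$'s in Eq. (17) differ by the part of the kernel which connects points on opposite sides of a cutoff. The refactorization condition $[\![h_2]\!]=hJ$ [6, 7] shows that near $z=0$ the nonlocal part of $\mathcal K$ is a convolution in $y=\ln z$. Its density $W$ obeys
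$$\int du\,W(u)(e^{\eta u}-1)=\chi(0)-\chi(-\eta).$$
For $p=e^{\eta y}$ one cutoff contributes $\delta^\eta\int du\,W(u)(1-e^{\eta u})/\eta$. Adding the other cutoff and expanding in $\eta$ gives Eq. (17).

Now $V^\dagger=V$, and direct integration gives $V\ell=-2\ln z\ln\bar z$. The remaining integrals are
$$I[1]=0,\qquad I[\ell]=-2\zeta_2,\qquad I[\ell_2]=4\zeta_3,\qquad I[\ln z\ln\bar z]=2\zeta_3,$$
$$I[\ell\,\ell_2]=-17\zeta_4,\qquad I[\ell\ln z\ln\bar z]=-5\zeta_4.$$
For $i_n=I[(\mathcal K_1-\gamma)^n1]$ they yield
$$i_1=4\zeta_2D,\qquad i_2=16\zeta_3D(t+2D),\qquad i_3=\zeta_4D^2(216D+80t).$$
Therefore
$$t_{23}=\tfrac16\big[i_2+(2\gamma+\beta_0)i_1\big],$$
$$t_{34}=\tfrac1{24}\big[i_3+3(\gamma+\beta_0)i_2+(3\gamma^2+6\gamma\beta_0+2\beta_0^2)i_1\big],\tag{18}$$
$$t_{22}=2\zeta_2Dc-2\zeta_3\beta_0(D+2C_F)-4\zeta_3\gamma C_A-\zeta_4D(34D+20C_F)+\tfrac12Y-j_1,$$
where $Y=I[\mathcal K_2^\dagger1]$. The only unknowns are $j_1$, $Y$ and $N$, and none of them affects $k\le3$.

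## 3 The $gg\to H$ amplitude through five towers

### 3.1 Two moments of the two-loop kernel

Both $j_1$ and $Y$ are linear combinations of $C_F^2$, $C_FC_A$, $C_A^2$, $C_FT_Fn_f$ and $C_AT_Fn_f$. The following three limits fix all the coefficients.

**Planar limit.** At $t=0$ the quark and antiquark of the octet pair are not color connected. Each forms a cusp only with the opposite gluon, so the kernel is local:
$$\mathcal K=-2D(a+K_1a^2)\,\ell+{\rm const}.$$
Thus $j_1$ and $Y-4\zeta_2DK_1$ vanish at $t=0$. Each equals $t$ times a linear form in $C_F$, $C_A$ and $T_Fn_f$.

**Abelian limit.** At $C_A=0$, $\mathcal K$ is the known evolution kernel of the transversity operator [11]. In light-ray form, its action on a symmetric coefficient function $C(z)$ is
$$\mathcal K_2^TC=K_1\mathcal K_1^TC+{\rm const}\cdot C+2C_F\int_0^1d\alpha\,\frac{\bar\alpha}\alpha\,\omega(\bar\alpha)\big[C(\bar\alpha z)+C(z+\alpha\bar z)\big]$$
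$$+\,C_F^2\int_0^1d\alpha\int_0^{\bar\alpha}d\beta\,\Big[8+\frac{8\bar\tau^2}\tau\ln\bar\tau-4q(\alpha)-4q(\beta)\Big]C(\bar\alpha z+\beta\bar z),\tag{19}$$
where
$$\tau=\frac{\alpha\beta}{\bar\alpha\bar\beta},\qquad q(\alpha)=\frac{\ln\alpha}{\bar\alpha}-\frac{\ln\bar\alpha}\alpha,$$
$$\omega(v)=\ln v\Big[\beta_0-3C_F+2C_F\Big(\ln v-\frac{1+v}v\ln\bar v\Big)\Big].$$
The function $\omega$ is also the two-loop kernel of the photon jet function [12]. Taking $C\sim z^{\eta-1}$ at small $z$ gives
$$j_1=-2C_F\int_0^1\frac{dv}{\bar v}\,\omega(v)\ln v=-4\zeta_3C_F(\beta_0-3C_F)+12\zeta_4C_F^2 .$$

To obtain $Y$, insert $C=1/z+1/\bar z$ and take the finite part of the integral over $z$. The first term of Eq. (19) gives $-4\zeta_2C_FK_1$. The $\omega$, $\tau$ and $q$ terms give, respectively,
$$-4C_F\int_0^1\frac{dv}{\bar v}\,\omega(v)\ln\bar v=-4\zeta_3C_F(\beta_0-3C_F)-32\zeta_4C_F^2,$$
$$8C_F^2\int_0^1d\tau\,\ln^2\tau\Big(\frac1{\bar\tau^2}+\frac{\ln\bar\tau}\tau\Big)=16(\zeta_2-\zeta_4)C_F^2,$$
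$$-8C_F^2\int_0^1d\beta\,\frac{\ln^2\beta\,\ln\bar\beta}{\beta\bar\beta}=20\zeta_4C_F^2.$$

**Adjoint limit.** Only the coefficients of $tC_A$ remain. For each moment, one value at $C_F=C_A$ suffices.

For $Y$ we choose $\mathcal N=1$ supersymmetric Yang–Mills theory, where $T_Fn_f=C_A/2$. The Higgs boson couples to the gluino bilinear, whose chiral part is annihilated by two supercharges. Let $F_i$ be its form factor for three partons of equal helicity, of which the $i$th is the gluon. The Ward identity [13] states that $\sum_i\pm\langle\xi i\rangle F_i=0$ for every spinor $\xi$. These two equations fix the ratios of the $F_i$, so $F_i/F_i^{\rm tree}$ does not depend on $i$.

The coefficient $h_2$ is the hard region of $F_3/F_3^{\rm tree}$ for $p_1\parallel p_2$. For $F_2$ the same limit is an ordinary gluino-gluon collinear singularity. Its hard region is the two-gluino form factor, which does not depend on $z$. Hence $h_2$ does not depend on $z$, $\mathcal K^\dagger1$ is constant, and $Y=0$.

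This argument uses dimensional reduction. The one-loop exchange of an $\varepsilon$-scalar does not renormalize the chiral-odd operator. Conversion to the $\overline{\rm MS}$ scheme therefore adds to $\mathcal K_2$ only a constant and a multiple of $\mathcal K_1$, and neither changes $Y$ at $D=0$. As a check, the argument requires $k_J=0$ in this theory, and Eq. (10) does vanish there.

For $j_1$ we instead choose $n_f$ so that $\beta_0=0$. The theory is then conformal to the required order. The jet function multiplies a soft fermion field $\psi(\sigma n)$ on a light-like Wilson line, which runs from a cusp at $\sigma=0$ to infinity. Relative to the line without the insertion, the mode $\int d\sigma\,\sigma^{-\eta}\psi(\sigma n)$ has anomalous dimension $2\Delta(\eta)$, where
$$\Delta=\chi(\eta)+\tfrac12(\gamma^q-\gamma^g)=\chi(\eta)-\tfrac32C_Fa+\dots$$
Its twist is $1+2\Delta$, and its weight under rescaling of $\sigma$ is $\eta+\Delta$.

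For an adjoint fermion the line has the same charge on both sides of the insertion. The conformal map $\sigma\to1/\sigma$ is then a symmetry, which preserves the twist and reverses the weight. This is the reflection symmetry of flux tube excitations [14]. So $\Delta$ is an even function of $\eta+\Delta$, as in the reciprocity relation of Ref. [15]. Expanding $-\kappa a(\eta-\frac32C_Fa)^2$ gives $j_1=12\zeta_3tC_F$.

Combining the three limits, we find
$$j_1=-t\big[4\zeta_3(\beta_0-3C_F)+12\zeta_4D\big],$$
$$Y=4\zeta_2DK_1-t\big[4\zeta_3(\beta_0-3C_F)+(16\zeta_2-28\zeta_4)D\big].\tag{20}$$

### 3.2 The three-loop amplitude and the constant $N$

Write $f=\sum f_{nj}a^nL^j$. Sect. 2 gives
$$f_{14}=\frac D{12},\qquad f_{13}=\frac\gamma3,\qquad f_{12}=\frac c2+2\zeta_2D,\qquad f_{11}=e_0+2\kappa-8\zeta_3C_A .$$
These agree with the two-loop amplitude [7], which also supplies
$$f_{10}=C_F(4\zeta_3-36-18\zeta_4)+C_A(12\zeta_3-12-2\zeta_2+16\zeta_4).$$
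At three loops we obtain
$$f_{26}=\frac{D^2}{90},\qquad f_{25}=\frac{D(2\gamma+\beta_0)}{30},\qquad f_{24}=\frac{D(c+K_1)}{12}+\frac{\gamma(\gamma+\beta_0)}8,$$
$$f_{23}=\tfrac13(\hat k+\gamma c+De_0)-2\kappa D+t_{23},\tag{21}$$
$$f_{22}=\tfrac12N+(\beta_0+\gamma)e_0+De_1+2j_1+\kappa\beta_0+t_{22}.$$

Ref. [2] gives the finite remainder $\mathcal C_I$ for $N_c=3$ and $n_f=1$. It uses the pole mass and the decoupled coupling $a_l$, with $a=a_l(1+\frac23a_lL+\dots)$. At leading power
$$\mathcal C_I=-\frac{m^2}{m_H^2}\,\frac{R\,\mathcal N}{\mathcal I}\,f .$$
The mass conversion $R=\overline m^2(Q)/m^2$ is [16]
$$R=1-aC_F(6L+8)+a^2\Big[(18C_F^2-3\beta_0C_F)L^2$$
$$+\,C_F\big(45C_F-8\beta_0-\tfrac{97}3C_A+\tfrac{20}3T_Fn_f\big)L+16C_F^2+2z_2\Big],$$
where $z_2=-229.3165623+C_FT_F(n_f-1)(\frac{71}6+8\zeta_2)$.

The factor $\mathcal N$ removes the massive quark from $\alpha_sZ_g^2$. It is $a/a_l$ times the mass mode factor $H_c^g\sqrt{H_s}$ of Ref. [17], taken at spacelike momentum:
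$$\mathcal N=1+a^2C_AT_F\Big[-\tfrac49L^3+\tfrac{20}9L^2-\big(\tfrac{188}{27}-\tfrac43\zeta_2\big)L+\tfrac{262}{27}-\tfrac{10}9\zeta_2-\tfrac{28}9\zeta_3\Big].$$
The last factor changes the infrared subtraction scheme [2]:
$$\mathcal I=1+a_l\zeta_2C_A-a_l^2C_A^2\big(\tfrac32\zeta_2+\tfrac{11}6\zeta_3\big).$$

In the coefficient of $(4a_l)^2\,4m^2/m_H^2$, Eq. (21) then gives
$$-0.000482253\,L^6-0.001736111\,L^5+0.089019887\,L^4+0.403551880\,L^3 .$$
All four terms agree with Eq. (C.1) of Ref. [2] to the digits shown. The last one tests the tower $k=3$ with no free parameter.

The $L^2$ coefficient in that equation is $-1.121722806$, which corresponds to $f_{22}=322.263925$. Eq. (21) gives $f_{22}=N/2+122.773371$. Hence $N=398.98111$ for $n_f=1$.

The dependence of $N$ on $n_f$ can be calculated directly. In the soft function it comes from a quark bubble in the one-loop graphs, so we evaluate those graphs with a gluon propagator of power $1+\delta-\varepsilon$ in $4-2\varepsilon$ dimensions.

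In position space the tree-level $\mathcal O(m)$ correlator is proportional to $\Gamma(1-\varepsilon)X^{\varepsilon-1}$, where $-4X$ is the squared separation of the quark fields. A power $X^{\nu-1}$ corresponds to $w^{-\nu}/\Gamma^2(1-\nu)$. The relative correction to the bare $S_\infty$ is then $a\,w^{-\delta}\Sigma(\varepsilon,\delta)$, with
$$\Sigma=\frac{e^{\varepsilon\gamma_E}\Gamma(1-\delta)\Gamma^2(1-\varepsilon)}{\Gamma(1+\delta-\varepsilon)\Gamma^2(1-\varepsilon-\delta)}\Big\{-\frac{2C_F}{\delta^2}+\frac4{\delta^2}\Big[\frac{C_F(1-\varepsilon)}{1-\varepsilon-\delta}-t\,\frac{\Gamma(1+\delta)\Gamma(1-\varepsilon-\delta)}{\Gamma(1-\varepsilon)}\Big]$$
$$+\frac{C_F}{\delta(1-\varepsilon-\delta)}\Big[4-2\varepsilon-\frac{4(1-\varepsilon)^2}{2-\varepsilon-\delta}\Big]\Big\}.\tag{22}$$
The three terms are the exchange between Wilson lines, the exchange between a line and the quark, and the quark self-energy. The second reduces to the parameter integral $\int_0^1dv\,v^{-1-\delta}(C_F\bar v^{1-\varepsilon}-t\bar v^{\delta})$. Its two parts come from the lines starting at the quark field and at the Higgs vertex. For $\delta=\varepsilon$, Eq. (22) reproduces $S_\infty$ in Eq. (4).

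The two-loop $n_f$ term of $S_\infty(0)$ is the finite part of
$$-\frac{4T_Fn_f}{3\varepsilon}\Big[\frac{6e^{\varepsilon\gamma_E}\Gamma(1+\varepsilon)\Gamma^2(2-\varepsilon)}{\Gamma(4-2\varepsilon)}\,\Sigma(\varepsilon,2\varepsilon)-\Sigma(\varepsilon,\varepsilon)\Big].$$
The nonlocal counterterm acting on $w^{-\varepsilon}$ adds $\kappa\beta_0+j_1$, which has no $n_f$ term. The coefficients of $a^2T_Fn_f$ are therefore:

| | $C_F$ | $C_A$ |
|---|---|---|
| $S_\infty(0)$ | $-\frac{2345}{81}+\frac{122}9\zeta_2-\frac{20}9\zeta_3$ | $-\frac{328}{81}+\frac{10}9\zeta_2+\frac89\zeta_3$ |
| $J(0)$ [8] | $\frac{14}{81}+\frac{10}9\zeta_2+\frac89\zeta_3$ | $-\frac{275}{81}-\frac{20}9\zeta_2-\frac{50}9\zeta_3$ |
| $h$ [18] | $\frac{400}{81}+\frac{10}9\zeta_2+\frac49\zeta_3$ | $0$ |
| $N$ | $-\frac{71}3+\frac{152}9\zeta_2$ | $-\frac{878}{81}-\frac{10}3\zeta_2-\frac{92}9\zeta_3$ |

For $N_c=3$ this gives
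$$N=439.15362-40.17251\,n_f .\tag{23}$$

The table also provides an independent test of the tower $k=4$. At $C_A=0$, the massless quark part of $Rf$ contains
$$a^2C_FT_F(n_f-1)\Big[\big(\tfrac{22}9+\tfrac{16}9\zeta_2\big)L^3+\big(-8+\tfrac{140}9\zeta_2-\tfrac{16}3\zeta_3\big)L^2\Big].$$
Both coefficients agree with the small-mass limit of the analytic three-loop result in Eq. (A.4) of Ref. [1].

### 3.3 The all-order result

Let $l=l_1+l_2$ and $u=l_1l_2$. By Eqs. (8, 9),
$$hJ(l_1)J(l_2)S_\infty(l)=\exp\big(2aDu+E_1+E_2+E_3+E_4+\dots\big),$$
where $E_k$ has depth $k$:
$$E_1=\gamma al+\beta_0Da^2ul,$$
$$E_2=ac+a^2\big(2K_1Du+\tfrac12\beta_0\gamma l^2\big)+\tfrac13\beta_0^2Da^3u(2l^2-u),$$
$$E_3=\hat ka^2l+a^3\big[(2\beta_0K_1+\beta_1+4\kappa D)Dul+\tfrac13(\beta_0^2\gamma+4\kappa D^2)l^3\big]+\tfrac12\beta_0^3Da^4ul(l^2-u),$$
$$E_4=a^2\big(N-\tfrac12c^2\big)+a^3\big[\beta_0\hat k+\tfrac12\beta_1\gamma-Dj_1+\kappa D(3\beta_0+4\gamma)\big]l^2$$
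$$+\,2a^3\big[D(K_2-j_1-\kappa\beta_0)-\beta_0k_J\big]u+\tfrac1{15}\beta_0^4Da^5u(6l^4-9ul^2+2u^2)$$
$$+\,\beta_0a^4\big[\big(\beta_0K_1+\tfrac56\beta_1\big)Du(2l^2-u)+\tfrac14\beta_0^2\gamma l^4+2\kappa D^2(l^4+4ul^2-2u^2)\big].\tag{24}$$

Let $B_k(L)$ be the integral of $w_k\,e^{2aDu}$ over the triangle $l_{1,2}>0$, $l<L$, where
$$w_0=1,\qquad w_1=E_1,\qquad w_2=E_2+\tfrac12E_1^2,\qquad w_3=E_3+E_1E_2+\tfrac16E_1^3,$$
$$w_4=E_4+E_1E_3+\tfrac12E_2^2+\tfrac12E_1^2E_2+\tfrac1{24}E_1^4.$$
With $x=aDL^2$, termwise integration amounts to the substitution
$$u^pl^q\;\to\;\frac{p!^2\,L^{2p+q+2}}{(2p+1)!\,(2p+q+2)}\;{}_2F_2\Big(p+1,\,p+1+\frac q2;\;p+\frac32,\,p+2+\frac q2;\;\frac x2\Big)\tag{25}$$
in the polynomial $w_k$. In particular $B_0''=1+aDLB_0'$, where a prime denotes $\partial_L$ at fixed $a$.

We now collect Eqs. (13, 14, 16). The first three towers are
$$f^{[0]}=B_0,\qquad f^{[1]}=B_1,\qquad f^{[2]}=B_2-2+2\zeta_2x.$$
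After one factor of $\overline m(Q)$ is converted to the pole mass, $f^{[0]}$ and $f^{[1]}$ reproduce the result of Ref. [5]. The two new towers are, to all orders in $\alpha_s$,
$$\boxed{f^{[3]}=B_3+a(e_0-2\kappa x)B_0'+(2\kappa-8\zeta_3C_A)\,aL+t_{23}a^2L^3}\tag{26}$$
$$\boxed{\begin{aligned}f^{[4]}={}&B_4+2\kappa aLB_1''+a(e_0-4\kappa x)B_1'+a^2L\big(\hat e-De_1-2\kappa\gamma-3\kappa\beta_0x\big)B_0'\\&+f_{10}\,a+(\kappa\beta_0+t_{22})\,a^2L^2+t_{34}a^3L^4 .\end{aligned}}\tag{27}$$

Their four-loop terms are
$$f_{35}=\frac D{30}\big[2\hat k+2K_1(\beta_0+\gamma)+\beta_1+c(\beta_0+2\gamma)\big]+\frac{\gamma(\gamma+\beta_0)(\gamma+2\beta_0)}{30}+\frac{D^2(e_0-4\kappa)}{15},$$
$$f_{34}=\frac{(\beta_0+\gamma)(2\hat k+\gamma c)+\beta_1\gamma}8+\frac{D(K_2+cK_1+N)-\beta_0k_J}{12}$$
$$+\frac D3\big[j_1+De_1+\big(\gamma+\tfrac32\beta_0\big)e_0-\kappa(3\beta_0+5\gamma)\big]+t_{34}.\tag{28}$$
For $N_c=3$ and $n_f=5$, where $K_2=44.8515$, the four-loop amplitude is
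$$f\big|_{a^3}=0.0055115\,L^8+0.41446\,L^7+11.097\,L^6+143.66\,L^5+1458.6\,L^4+\mathcal O(L^3).\tag{29}$$

## 4 Bottom quark contribution to threshold production

As observed in Ref. [5], real gluons much softer than $m_b$ do not resolve the bottom quark loop. In that region the top-bottom interference is proportional to the threshold cross section $\sigma^{\rm eff}$ of the heavy top theory:
$$\delta\sigma=-\frac{6m_b}{m_H^2}\,{\rm Re}\big[\overline m_b(Q)\,\mathcal F\big]\,C_t\,\sigma^{\rm eff},\qquad \mathcal F=\frac{\overline m_b(Q)}{m_b\,C_g}\,f .\tag{30}$$
Here $C_t$ is the heavy top Wilson coefficient and $C_g$ is the hard coefficient of the gluon form factor [19]. For $k\le1$, $\mathcal F$ equals $L^2C_b/2$ in the notation of Ref. [5]. Beyond that accuracy the imaginary parts of $L$, $a$ and $\overline m_b(Q)$ must be kept.

For $n_f=5$,
$$\frac{\overline m_b(Q)}{m_bC_g}=1-a(4L+10.268)-a^2(7.333L^2+56.04L+87.96)-a^3(27.70L^3+358.1L^2+\dots).$$
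The three- and four-loop terms of $\mathcal F$ are
$$\mathcal F\big|_{a^2}=0.030864\,L^6+0.75926\,L^5+2.648\,L^4+37.70\,L^3+70.6\,L^2+\mathcal O(L),$$
$$\mathcal F\big|_{a^3}=0.0055115\,L^8+0.29101\,L^7+4.502\,L^6+15.34\,L^5+278.9\,L^4+\mathcal O(L^3).\tag{31}$$

To illustrate their size, take $m_H=125$ GeV and $m_b=4.8$ GeV. Then $L=6.52-i\pi$, $a\approx0.00874\,e^{0.222i}$ and $\overline m_b(Q)\approx2.75\,e^{0.124i}$ GeV. The four-loop term of $\mathcal F$ contributes as follows:

| tower $k$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $10^3\,\delta\sigma/(C_t\sigma^{\rm eff})$ | $0.1$ | $0.7$ | $0.7$ | $-0.1$ | $-1.4$ |

The two new towers together are as large as the three known ones and have the opposite sign. The entries do not yet decrease with $k$, so the remaining logarithms may be of similar size, and the near cancellation should not be read as a bound on the four-loop correction.

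## 5 Conclusion

We have extended the all-order resummation of the light quark mediated $gg\to H$ amplitude from three towers of mass logarithms to five. The derivation takes the factorization theorem of Ref. [7] as its starting point.

The fourth tower, Eq. (26), is analytic in all color factors and agrees with the exact three-loop amplitude. The fifth, Eq. (27), contains one constant whose flavor-independent part is fixed numerically for $N_c=3$ by that amplitude. Its abelian massless quark part passes an independent analytic three-loop test.

From four loops on both towers are predictions, and for the bottom quark the new four-loop terms are as important as the known ones. The next tower would require three-loop anomalous dimensions of the subleading-power operators and the two-loop soft function near the quark mass shell.
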